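\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\sU}{\mathsf U}
\newcommand{\sD}{\mathsf D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\ep}{\varepsilon}
\newcommand{\Rc}{\check R}
\newcommand{\Pm}{P^{\rm mx}}
\newcommand{\Po}{P^{\rm op}}

\begin{document}

\title[Product formulas for the O(1) loop model]{Product formulas for the O(1) loop model with mixed and open boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the dense O(1) loop model on a strip whose lines may end on one boundary or on both. In each case we prove the product formula, conjectured in 2004 by Mitra, Nienhuis, de Gier and Batchelor, for the probability that the $n$ rightmost sites are connected to the left boundary. The decay exponents predicted by these authors follow. We also prove their formulas for a two-parameter family of individual weights and for the weights of the alternating states. For arbitrary boundary rates the connection probabilities are given by products of two determinants. The proofs express each partial sum as a factorised word in the Temperley-Lieb generators, applied to a base function of the $q$-deformed Knizhnik-Zamolodchikov equation.
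\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

The dense O(1) loop model describes the cluster boundaries of critical bond percolation on the square lattice. On a semi-infinite strip or cylinder, the law of the connections between the sites of the last row is the ground state of a Temperley-Lieb Hamiltonian. This ground state has been studied intensively since it was found to be related to alternating sign matrices \cite{BGN,RS}. For the cylinder the relation was established in \cite{CS}.

Mitra, Nienhuis, de Gier and Batchelor \cite{MNGB} conjectured exact expressions for weights and correlations under four boundary conditions: periodic, reflecting, mixed and open. In the mixed case lines may end on the left boundary, and in the open case on either boundary. Their conjecture for the mixed strip of width $L$ is that the $n$ rightmost sites are all connected to the left boundary with probability proportional to
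\begin{equation}\label{intro}
R\bigl(\lfloor\tfrac{L-n+1}{2}\rfloor,L+1\bigr)\,R\bigl(\lfloor\tfrac{L-n+2}{2}\rfloor,L+2\bigr),
\end{equation}
where $R$ is an explicit product. They gave a similar formula for the open strip. Pyatov \cite{Py} organised such formulas around a bilinear recurrence, Pascal's hexagon relation.

The main tool for these questions is the introduction of inhomogeneities \cite{DFZJ}, which leads to the $q$-deformed Knizhnik-Zamolodchikov (qKZ) equation. With its help, nested partial sums were evaluated for reflecting boundaries in \cite{GPZJ} and for periodic ones in \cite{FZJ}. For mixed boundaries Zinn-Justin \cite{ZJ} obtained the total sum, which is the case $n=0$ of \eqref{intro}. The total sum for open boundaries is the subject of \cite{GPS,Ca}. The recent exact results \cite{ABC,Zh} concern other observables. To our knowledge, \eqref{intro} and its open analogue have remained conjectures.

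In this paper we prove both, and we extend them to arbitrary boundary rates. Our starting point is the idea of de Gier and Pyatov \cite{GP}, which builds on \cite{KL}, that components and partial sums of a qKZ solution are factorised products of Hecke operators acting on one base function. For reflecting boundaries they observed that partial sums correspond to products of staircase shape. We apply such a staircase to a nested component of the mixed model. Unlike the base function for reflecting boundaries, this component is not a product: it contains a determinant. The main step is to show that, when the variables are arranged in opposite pairs, the staircase reduces to a sum over sign changes. The determinant is even in each variable and so comes out of the sum, and what remains is a second determinant of the same kind. These are the two factors in \eqref{intro}.

Sections 2 and 3 set up the models and the qKZ equation. They contain known material, with proofs where our argument depends on the details. The determinant formulas are stated in Section 4 and the product formulas in Section 5. Both are proved in Section 6. Appendix A collects properties of the numbers $R$, and Appendix B gives a small example.

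We use the notation
\[
[x]=\frac{\sin(\pi x/3)}{\sin(\pi/3)},
\]
for which $[1+x]=[1-x]+[x]$, $\,[2+x]=[1-x]$ and $[x]^2-[y]^2=[x-y][x+y]$.

\section{The models and their algebras}

\subsection{Representations on link states}

\begin{defn}
Let $\cO_L$ be the set of words of length $L$ in the letters $\sU$ and $\sD$, read as opening and closing parentheses. Two matched sites are joined by an arc. An unmatched $\sD$ is attached to the left boundary and an unmatched $\sU$ to the right boundary. The words without an unmatched $\sU$ form the set $\cB_L$. We write $\Omega=\sD^L$.
\end{defn}

For $0<i<L$ the generator $e_i$ joins $i$ to $i+1$ and connects their former partners with each other. Closed loops and lines running between boundaries are erased. In terms of words, $e_i$ writes $\sU\sD$ at the sites $i,i+1$ and makes at most one further change:
\begin{equation}\label{rule}
\begin{array}{l}
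\text{if these sites read $\sD\sD$ and $i$ is matched with $j$, then site $j$ becomes $\sD$;}\\
\text{if they read $\sU\sU$ and $i+1$ is matched with $j$, then site $j$ becomes $\sU$.}
\end{array}
\end{equation}
The generator $e_0$ sets the first letter to $\sD$, and $e_L$ sets the last letter to $\sU$. The maps $e_0,\dots,e_{L-1}$ preserve $\cB_L$ and satisfy the one-boundary Temperley-Lieb relations
\[
e_i^2=e_i,\qquad e_ie_{i\pm1}e_i=e_i\quad(i\neq0),\qquad e_ie_j=e_je_i\quad(|i-j|>1).
\]
We extend them linearly and denote by $\delta_\alpha$ the covector which reads off the coefficient of $\alpha$. Generators act on covectors from the right, so that $\delta_\alpha e_i=\sum_{\beta:\,e_i\beta=\alpha}\delta_\beta$.

The \emph{depth} $|\alpha|$ of a word is the sum of the positions of its letters $\sU$. On $\cB_L$, a generator lowers the depth by one if it turns $\sD\sU$ into $\sU\sD$, or if it is $e_0$ and turns $\sU$ into $\sD$. By \eqref{rule} it does not lower the depth in any other case. This gives the following triangularity.

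\begin{lemma}\label{depth}
If a product of $N$ generators from $e_0,\dots,e_{L-1}$ sends $\alpha\in\cB_L$ to $\gamma$, then $|\alpha|\le|\gamma|+N$. Given the product and $\gamma$, equality holds for at most one $\alpha$.
\end{lemma}

\subsection{Hamiltonians}
Fix rates $c,c'>0$. The mixed Hamiltonian, for $L\ge2$, and the open Hamiltonian are
\begin{align*}
H^{\rm mx}&=c\,(1-e_0)+\sum_{i=1}^{L-2}(1-e_i)+c'(1-e_{L-1})&&\text{on }\mathbb C\cB_L,\\
H^{\rm op}&=c\,(1-e_0)+\sum_{i=1}^{L-1}(1-e_i)+c'(1-e_{L})&&\text{on }\mathbb C\cO_L.
\end{align*}
Up to sign, each generates a Markov chain in which $\Omega$ can be reached from every state. The stationary distributions $\Pm_L$ and $\Po_L$ are therefore unique, and are positive at $\Omega$. The models of \cite{MNGB} have $c=c'=1$.

\subsection{Baxterised elements}
Put $k(x)=[1+x]^2-1+1/c$ and
\[
\Rc_i(x)=\frac{[1-x]+[x]\,e_i}{[1+x]},\qquad K(x)=\frac{k(-x)+[2x]\,e_0}{k(x)}.
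\]
In both elements the two coefficients add up to one. They satisfy the standard unitarity, Yang-Baxter and reflection equations \cite{Sk,GP}:
\begin{gather*}
\Rc_i(x)\Rc_i(-x)=K(x)K(-x)=1,\\
\Rc_i(x)\Rc_{i+1}(x+y)\Rc_i(y)=\Rc_{i+1}(y)\Rc_i(x+y)\Rc_{i+1}(x),\\
\Rc_1(x-y)K(x)\Rc_1(x+y)K(y)=K(y)\Rc_1(x+y)K(x)\Rc_1(x-y).
\end{gather*}

\subsection{The numbers $R(n,p)$}
With $(a)_j=a(a+1)\cdots(a+j-1)$, let
\begin{equation}\label{Rdef}
R(n,p)=\prod_{j=1}^{n-1}\rho_j(p-2n),\qquad
\rho_j(\mu)=\frac{(2\mu+2j+2)_j\,(\mu+2j+\frac32)_{j-1}}{2\,(j)_j\,(\mu+j+\frac32)_{j-1}}.
\end{equation}
In Appendix A we check that this is the function $R$ of \cite{MNGB}. We shall use the determinant evaluation of Mills, Robbins and Rumsey \cite{MRR},
\begin{equation}\label{MRR}
\det_{0\le i,j<n}\binom{\mu+i+j}{2i-j}=R(n,\mu+2n).
\end{equation}
In particular $R(n,p)$ is a polynomial in $p$. The first cases are $R(0,p)=R(1,p)=1$, $R(2,p)=p-2$ and $R(3,p)=(p-3)(p-4)(2p-1)/6$.

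\section{The qKZ equation at loop weight one}

\subsection{Definition}
Let $L\ge2$, and let $\Psi=\sum_{\alpha\in\cB_L}\psi_\alpha(x_1,\dots,x_L)\,\alpha$ have coefficients in the field $\mathcal F$ of rational functions of the $\exp(2\pi{\rm i}x_j/3)$. For $0<i<L$ let $\pi_i$ exchange $x_i$ and $x_{i+1}$. Let $\pi_0$ and $\pi_L$ change the sign of $x_1$ and $x_L$ respectively. The qKZ equation is the system
\begin{equation}\label{qKZ}
\pi_i\Psi=\Rc_i(x_i-x_{i+1})\Psi,\qquad \pi_0\Psi=K(-x_1)\Psi,\qquad\pi_L\Psi=\Psi .
\end{equation}
For a constant covector $\phi$ it implies $(\phi e_i)(\Psi)=E_i\,\phi(\Psi)$, where
\begin{equation}\label{Ei}
E_i=1+\frac{[1+x_i-x_{i+1}]}{[x_i-x_{i+1}]}(\pi_i-1),\qquad E_0=1-\frac{k(-x_1)}{[2x_1]}(\pi_0-1).
\end{equation}
These divided difference operators preserve Laurent polynomials.

\subsection{The base function}
For a list of variables $\bx$ define
\[
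\Delta^+(\bx)=\prod_{i<j}\bigl([1+x_i]^2-[x_j]^2\bigr),\qquad
\Delta^-(\bx)=\prod_{i<j}\bigl([1-x_j]^2-[x_i]^2\bigr).
\]
Each is $\prod_{i<j}[1+x_i-x_j]$ times a symmetric function. Moreover $\Delta^+$ is even in its last variable and $\Delta^-$ in its first. From \eqref{qKZ} we read off that, for $0<i<L$,
\begin{equation}\label{factor}
\phi e_i=0\quad\Longrightarrow\quad \phi(\Psi)/[1+x_i-x_{i+1}]\ \text{ is invariant under }\pi_i .
\end{equation}
Similarly, $\phi(\Psi)/k(-x_1)$ is even in $x_1$ if $\phi e_0=0$, and $\phi(\Psi)$ is even in $x_1$ if $\phi e_0=\phi$.

The next statement describes the solution of \cite{ZJ} in the manner of \cite{GP}. We give a proof which makes no assumption on degrees.

\begin{prop}\label{exist}
The system \eqref{qKZ} has a unique solution with $\psi_\Omega=\Delta^+(x_1,\dots,x_L)$. Its components are $\psi_\alpha=H_\alpha\psi_\Omega$, where $H_\alpha$ is an integer polynomial in the operators $E_i$, and one may take $H_{\alpha\sD}=H_\alpha$.
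\end{prop}

\begin{proof}
Let $\alpha\ne\Omega$ have its first $\sU$ at site $i+1$, and put $\alpha'=e_i\alpha$. By Lemma~\ref{depth},
\[
\delta_\alpha=\delta_{\alpha'}e_i-\sum_\beta\delta_\beta ,
\]
where $\beta$ runs over the other preimages of $\alpha'$, all of smaller depth than $\alpha$. By induction, $\psi_\alpha=H_\alpha\psi_\Omega$ for every solution. Each $\beta$ either equals $\alpha'$, or arises from it by moving a $\sU$ to the left or by replacing a $\sU$ with $\sD$. These operations create no unmatched $\sU$. The displayed relation therefore persists when $\sD$ is appended to every word, and $H_{\alpha\sD}=H_\alpha$.

For existence, consider the semilinear maps $\pi_0K(-x_1)$, $\pi_i\Rc_i(x_i-x_{i+1})$ and $\pi_L$. By Section 2.3 they define an action of the affine Weyl group $\mathbb Z^L\rtimes\mathcal S$, where $\mathcal S$ is the group of signed permutations. The translations act by commuting $\mathcal F$-linear maps which fix the covector $\sum_\alpha\delta_\alpha$. They consequently have a nonzero common fixed subspace. This subspace is stable under $\mathcal S$, which acts faithfully on $\mathcal F$. By Galois descent it contains a nonzero invariant vector, that is, a solution of \eqref{qKZ}.

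For this solution $\psi_\Omega\neq0$, by the first paragraph. By \eqref{factor}, the ratio $\psi_\Omega/\Delta^+$ is invariant under $\pi_1,\dots,\pi_L$, and hence under all signed permutations. We may divide $\Psi$ by it.
\end{proof}

From now on $\Psi$ is this solution. Its components are entire functions.

\subsection{Homogeneous limit}

\begin{prop}\label{stat}
Choose $\zeta\in\mathbb C$ with $[\zeta]^2=1-1/c'$. Then $\Pm_L$ is proportional to $\Psi(0,\dots,0,\zeta)$.
\end{prop}

\begin{proof}
From \eqref{qKZ} we have
\[
\Psi(\dots,-x,\zeta)=\Rc_{L-1}(x+\zeta)\Rc_{L-1}(x-\zeta)\,\Psi(\dots,x,\zeta).
\]
The product of the two matrices is $K(x)$ with $e_0,c$ replaced by $e_{L-1},c'$. Differentiate this relation and \eqref{qKZ} at $(0,\dots,0,\zeta)$. If $\kappa$ is the derivative of $[x]$ at $0$, we get, for $1\le i\le L-2$,
\[
\partial_1\Psi=\kappa c\,(e_0-1)\Psi,\qquad(\partial_{i+1}-\partial_i)\Psi=\kappa(e_i-1)\Psi,\qquad-\partial_{L-1}\Psi=\kappa c'(e_{L-1}-1)\Psi .
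\]
The left-hand sides add up to zero, so $H^{\rm mx}\Psi=0$. The vector is nonzero because $\psi_\Omega=(c')^{1-L}$ at this point.
\end{proof}

\section{Factorised partial sums}

Let $\cA_n\subset\cB_L$ be the set of states whose $n$ rightmost sites are attached to the left boundary.

\subsection{Inhomogeneous sums}
For a function $f$ of one variable and $\bx=(x_1,\dots,x_p)$ define
\begin{equation}\label{Xi}
\Xi_p[f](\bx)=\sum_{\ep\in\{\pm1\}^p}\ \prod_{i}\frac{f(\ep_ix_i)}{[2\ep_ix_i]}\prod_{i<j}\frac{[1+\ep_ix_i+\ep_jx_j]}{[\ep_ix_i+\ep_jx_j]},
\end{equation}
with $\Xi_0=1$. This function is symmetric, and even in each variable. For a list $\by$ we write
\[
G_{\by}(x)=\prod_{y\in\by}\bigl([1+x]^2-[y]^2\bigr).
\]

\begin{theorem}\label{th:inhom}
Let $0\le n<L$ and write $L-n-1=2r+s$ with $s\in\{0,1\}$. For lists $\by$, $\bx$, $\by'$ of lengths $s$, $r$, $n+1$,
\begin{multline*}
\sum_{\alpha\in\cA_n}\psi_\alpha(\by,x_1,-x_1,\dots,x_r,-x_r,\by')\\
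=\Delta^+(\by')\;\Xi_r[G_{\by,\bx,\by'}](\bx)\;\Xi_{r+s}[k\,G_{\bx,\by'}](\by,\bx).
\end{multline*}
\end{theorem}

Opposite pairs of variables are a familiar device for U-turn boundaries and boundary overlaps, see \cite{Ku,MHC}.

\subsection{Arbitrary boundary rates}
Put $u=[x]^2$, $v=[1+x]^2$ and $w=[1-x]^2$, so that
\[
v+w=2-u,\qquad vw=(1-u)^2,\qquad v-w=[2x].
\]
If $f$ is analytic at $x=0$, then $\partial f=(f(x)-f(-x))/[2x]$ is a power series in $u$. Define
\[
\Lambda_p[f]=\det_{0\le i,j<p}\Bigl(\text{coefficient of $u^i$ in }\partial\bigl((1-w)^jf\bigr)\Bigr).
\]

\begin{theorem}\label{th:rates}
Let $0\le n<L$, $r=\lfloor\frac{L-n-1}2\rfloor$ and $m=\lfloor\frac{L-n}2\rfloor$. For all $c,c'>0$,
\[
\frac{\Pm_L(\cA_n)}{\Pm_L(\Omega)}=c^{-m}\,\Lambda_r\bigl[v^{L-r-1}(1-c'+c'v)\bigr]\;\Lambda_m\bigl[v^{L-m-1}(1-c+cv)(1-c'+c'v)\bigr].
\]
\end{theorem}

The case $n=0$ gives $1/\Pm_L(\Omega)$, so the theorem determines the probabilities themselves. Theorems \ref{th:inhom} and \ref{th:rates} are proved in Section~\ref{pf12}.

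\section{Product formulas}

\subsection{Mixed boundaries}

\begin{theorem}\label{th:mixed}
Let $c=c'=1$, and normalise the weights by $p_L=\Pm_L/\Pm_L(\Omega)$. All weights are integers, and the following hold.
\begin{enumerate}
\item[(a)] For $0\le n\le L$,
\[
p_L(\cA_n)=R\bigl(\lfloor\tfrac{L-n+1}{2}\rfloor,L+1\bigr)\,R\bigl(\lfloor\tfrac{L-n+2}{2}\rfloor,L+2\bigr).
\]
\item[(b)] For $0\le n\le m\le L/2$,
\[
p_L\bigl(\sU^{m-n}(\sU\sD)^n\sD^{L-m-n}\bigr)=R(n,L+1)\,R(m+1,L+1).
\]
\item[(c)] For $0\le n<L/2$,
\[
p_L\bigl(\sD(\sU\sD)^n\sD^{L-2n-1}\bigr)=R(n+1,L)\,R(n+1,L+2).
\]
\end{enumerate}
\end{theorem}

\subsection{Open boundaries}
We regard $\cA_n$ as a subset of $\cO_L$. For $n\ge1$ it is again the event that the $n$ rightmost sites are attached to the left boundary. The set $\cA_0=\cB_L$ is the event that no site is attached to the right boundary.

\begin{theorem}\label{th:open}
For all rates and all $\alpha\in\cB_L$ one has $\Po_L(\alpha)=\Pm_{L+1}(\alpha\sD)$. In particular $\Po_L(\cA_n)=\Pm_{L+1}(\cA_{n+1})$. For $c=c'=1$ and $0\le n\le L$,
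\[
\frac{\Po_L(\cA_n)}{\Po_L(\Omega)}=R\bigl(\lfloor\tfrac{L-n+1}{2}\rfloor,L+2\bigr)\,R\bigl(\lfloor\tfrac{L-n+2}{2}\rfloor,L+3\bigr).
\]
At these rates, parts {\rm(b)} and {\rm(c)} of Theorem~\ref{th:mixed} hold for the open model with $L$ replaced by $L+1$ on the right-hand side, and for $L=2\ell$,
\[
\frac{\Po_L\bigl((\sD\sU)^\ell\bigr)}{\Po_L(\Omega)}=\frac{R(\ell+1,L+3)\,R(\ell,L)\,R(\ell,L+2)}{R(\ell,L+1)}-R(\ell,L+1)\,R(\ell,L+3).
\]
\end{theorem}

\begin{cor}\label{asym}
Let $c=c'=1$. For each $n$ there is a constant $C_n>0$ such that, as $L\to\infty$,
\[
\Pm_L(\cA_n)\sim C_n\,L^{-n(n+1)/3},\qquad \frac{\Po_L(\cA_n)}{\Po_L(\cA_0)}\sim\frac{C_{n+1}}{C_1}\,L^{-n(n+3)/3}.
\]
\end{cor}

Theorems \ref{th:mixed} and \ref{th:open} are proved in Sections \ref{pf3} and \ref{pf4}, and the corollary in Appendix A.

\begin{remark}
The two formulas for $\cA_n$ are the conjectures for $P_{\rm mx}(L,n)$ and $P_{\rm op}(L,n)$ in \cite[Section 5]{MNGB}. Part (b), the case $L=2n+1$ of part (c), their open analogues and the formula for $(\sD\sU)^\ell$ are conjectured in \cite[Section 4.2]{MNGB}, where the last is attributed to Pyatov. That section also lists five isolated mixed weights and an integrality conjecture for the open model, which we do not treat. Refinements depending on the rates were proposed in \cite{Py} in terms of polynomial solutions of the hexagon relation. We have not matched these with the determinants of Theorem~\ref{th:rates}.
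\end{remark}

\section{Proofs}

\subsection{Nested components}
For $1\le m\le L/2$ consider the covectors
\[
\chi_m=\delta_{\sU^m\sD^{L-m}},\qquad \phi_m=\chi_m+\delta_{\sD\sU^{m-1}\sD^{L-m}}.
\]
Both are annihilated by $e_i$ for $0<i<L$, $i\ne m$. At the boundary, $\chi_me_0=0$ and $\phi_me_0=\phi_m$.

\begin{lemma}\label{nested}
For $\bx=(x_1,\dots,x_m)$ and $\by=(x_{m+1},\dots,x_L)$,
\begin{align*}
\chi_m(\Psi)&=\Delta^-(\bx)\,\Delta^+(\by)\;\Xi_m[G_{\by}](\bx)\prod_{i=1}^mk(-x_i),\\
\phi_m(\Psi)&=\Delta^-(\bx)\,\Delta^+(\by)\;\Xi_m[k\,G_{\by}](\bx).
\end{align*}
\end{lemma}

\begin{proof}
Let $\mathcal W$ be the set of the $2^m$ states $\omega\sD^{L-m}$. These are the states with no arc inside $\{m+1,\dots,L\}$. The generators $e_0,\dots,e_{m-1}$ cannot destroy such an arc, and their transitions within $\mathcal W$ do not depend on $L$.

Let $\alpha\in\mathcal W$ have its letters $\sU$ at $a_1<\dots<a_l$. Move the variable $x_{a_1}$ to the first place and change its sign, then do the same with $x_{a_2}$, and so on. This takes $|\alpha|$ steps and produces a list $\bx^\alpha$. The corresponding product of generators sends $\alpha$ to $\Omega$. Applying \eqref{qKZ} at each step and using Lemma~\ref{depth}, we get
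\[
\psi_\Omega(\bx^\alpha,\by)=t_\alpha(\bx)\,\psi_\alpha(\bx,\by)+\sum_{\beta\in\mathcal W,\ |\beta|<|\alpha|}t_{\alpha\beta}(\bx)\,\psi_\beta(\bx,\by).
\]
The coefficients do not depend on $L$, and $t_\alpha\ne0$ is the product of the coefficients of the generators in the Baxterised elements used. For $\alpha=\sU^m\sD^{L-m}$ we have $\bx^\alpha=(-x_m,\dots,-x_1)$, so $\Delta^+(\bx^\alpha)=\Delta^-(\bx)$ and
\[
t_\alpha=t:=\prod_i\frac{[-2x_i]}{k(-x_i)}\prod_{i<j}\frac{[-x_i-x_j]}{[1-x_i-x_j]}.
\]
Invert this triangular system and insert $\psi_\Omega=\Delta^+$. For $\phi=\chi_m$ or $\phi=\phi_m$ we obtain
\begin{equation}\label{aeps}
\phi(\Psi)=\Delta^-(\bx)\,\Delta^+(\by)\sum_{\ep}a_\ep(\bx)\prod_{i=1}^mG_{\by}(\ep_ix_i),\qquad a_{(-1,\dots,-1)}=1/t,
\end{equation}
with all $a_\ep$ independent of $L$.

The $2^m$ polynomials $\prod_i([1+\ep_ix_i]^2-Y)$ in $Y$ are pairwise non-proportional, so their sufficiently high tensor powers are linearly independent. Thus, for large $L$, the products $\prod_iG_{\by}(\ep_ix_i)$ are linearly independent over the functions of $\bx$.

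By \eqref{factor} and its boundary versions, the sum in \eqref{aeps} is invariant under signed permutations of $\bx$ when $\phi=\phi_m$. When $\phi=\chi_m$, it is invariant after division by $\prod_ik(-x_i)$. By linear independence, every term is then obtained from the term $\ep=(-1,\dots,-1)$ by sign changes. Comparison with \eqref{Xi} gives the lemma.
\end{proof}

\subsection{The staircase}
In this subsection and in Section~\ref{alt} we work in a \emph{window} of $2r$ consecutive sites, numbered $1,\dots,2r$. Variables outside the window are suppressed. The staircase is the word
\[
W=e_r\,(e_{r-1}e_{r+1})\cdots(e_2e_4\cdots e_{2r-2})\,(e_1e_3\cdots e_{2r-1}).
\]
Its rightmost layer writes $(\sU\sD)^r$ in the window. The other layers turn this into $\sU^r\sD^r$ and change nothing outside the window.

\subsubsection{An induced module}
For $r'\in\{r,r+1\}$ let $V_{r,r'}$ be the span of the words with $r$ letters $\sU$ and $r'$ letters $\sD$. Let $e_i$ act by the rule of Section 2.1, except that the result is zero when the number of letters $\sU$ would change. This is a Temperley-Lieb module, and Lemma~\ref{depth} holds in it. To see this, pad each word with $\sU^N$ on the left and $\sD^N$ on the right, for large $N$, and factor out the states in which the padding has been altered.

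Let $M$ be the dual of $V_{r,r}$ and put $\delta_\circ=\delta_{\sU^r\sD^r}$. Then $\delta_\circ e_i=0$ for $i\ne r$, and $\delta_\circ$ generates $M$ by induction on the depth. So $M$ is a quotient of the Hecke algebra module induced from the character $e_i\mapsto0$, $i\neq r$. Both modules have dimension $\binom{2r}r$, and therefore they coincide.

It follows that a covector $\phi$ on $\mathbb C\cB_L$ satisfying
\begin{equation}\label{hyp}
\phi e_i=0\qquad(0<i<2r,\ i\ne r)
\end{equation}
determines a homomorphism $\theta$ from $M$ to the covectors on $\mathbb C\cB_L$, with $\theta(\delta_\circ)=\phi$.

\subsubsection{A Yang-Baxter basis}
We use a parabolic form of the basis of \cite{LLT}, with meromorphic functions as scalars. For a list $\bz=(z_1,\dots,z_{2r})$ and a permutation $\sigma$, let $\Rc_\sigma(\bz)$ be the product of Baxterised elements which carries $\Psi(\bz)$ to $\Psi(\sigma\bz)$. It does not depend on the decomposition of $\sigma$, and $\Rc_{\tau\sigma}(\bz)=\Rc_\tau(\sigma\bz)\Rc_\sigma(\bz)$.

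Given an $r$-subset $I$ of the window, choose $\sigma$ so that $\sigma\bz=(\bz',\bz'')$, where $\bz'$ consists of the entries indexed by $I$. Put
\[
\xi_I(\bz)=\frac{\delta_\circ\Rc_\sigma(\bz)}{\Delta(\bz')\Delta(\bz'')},\qquad \Delta(\by)=\prod_{i<j}[1+y_i-y_j].
\]
Since $\delta_\circ e_i=0$ for $i\neq r$, this does not depend on the choice of $\sigma$.

Identify $I$ with the word whose letters $\sU$ are at the sites of $I$. Taking the shortest $\sigma$ and using Lemma~\ref{depth}, we see that $\xi_I$ is a nonzero multiple of $\delta_I$ plus terms of smaller depth. So the $\xi_I$ form a basis of $M$. This remains true at
\[
\bz(\bx)=(x_1,-x_1,\dots,x_r,-x_r),
\]
because no difference of two entries of this list is constant.

\subsubsection{Reduction to sign changes}
Let $I_0=\{2,4,\dots,2r\}$, which is the word $(\sD\sU)^r$. For $\ep\in\{\pm1\}^r$ let $I_\ep$ be the set of positions of the entries $-\ep_ix_i$ in $\bz(\bx)$.

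\begin{lemma}\label{stair}
With $\displaystyle b(\bx)=\Delta(\bx)\Delta(-\bx)\prod_{i\le j}\frac{[1+x_i+x_j]}{[x_i+x_j]}$ one has
\begin{equation}\label{stairM}
\delta_\circ W=\sum_{\ep}b(\ep\bx)\,\xi_{I_\ep}(\bz(\bx)).
\end{equation}
Consequently, if $\phi$ satisfies \eqref{hyp}, then $(\phi W)\bigl(\Psi(\bz(\bx))\bigr)=\sum_\ep F(\ep\bx)$, where
\begin{equation}\label{F}
F(\bx)=\phi\bigl(\Psi(-x_1,\dots,-x_r,x_1,\dots,x_r)\bigr)\prod_{i\le j}\frac{[1+x_i+x_j]}{[x_i+x_j]}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\delta_\circ W=\sum_Ib_I(\bx)\,\xi_I(\bz(\bx))$.

\smallskip\noindent\emph{Step 1. Symmetry.} A signed permutation $g$ of $\bx$ induces a permutation $\sigma$ with $\bz(g\bx)=\sigma\bz(\bx)$. We claim that $W\Rc_\sigma(\bz(\bx))=W$. It is enough to check generators. For a sign change, the claim follows from $We_{2i-1}=W$. For the exchange of the first two pairs, it follows from
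\begin{equation}\label{pairs}
e_1e_3\,\Rc_2(x_1+x_2)\,\Rc_1(x_1-x_2)\,\Rc_3(x_2-x_1)\,\Rc_2(-x_1-x_2)=e_1e_3 .
\end{equation}
To verify \eqref{pairs}, note that $e_1e_3\Rc_2(x)e_1=e_1e_3=e_1e_3\Rc_2(x)e_3$. Hence $\Rc_1$ may be replaced by $\Rc_3$, and unitarity applies twice. Other neighbouring pairs are treated in the same way.

Now write the expansion at $g\bx$ and multiply it on the right by $\Rc_\sigma(\bz(\bx))$. Since $\xi_I(\sigma\bz)\Rc_\sigma(\bz)=\xi_{\sigma^{-1}I}(\bz)$, we find
\begin{equation}\label{equiv}
b_{\sigma^{-1}I}(\bx)=b_I(g\bx).
\end{equation}

\smallskip\noindent\emph{Step 2. Support.} Let $N\subset M$ consist of the covectors which vanish on all words beginning with $\sD\sD$. These words are annihilated by $e_1$, and $W=We_1$. So $\delta_\circ W\in N$.

Suppose that $I$ meets $\{1,2\}$. The shortest $\sigma$ can then be decomposed so that $\Rc_1$ occurs at most once, and acts first. It acts as a scalar on words beginning with $\sD\sD$, and the generators $e_i$ with $i\ge2$ never change an initial $\sD$. Hence $\xi_I\in N$. By counting dimensions, these $\xi_I$ form a basis of $N$.

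Thus $b_I=0$ when $I$ misses $\{1,2\}$. By \eqref{equiv}, $b_I=0$ when $I$ misses any pair $\{2i-1,2i\}$. Only the sets $I_\ep$ remain.

\smallskip\noindent\emph{Step 3. Leading coefficient.} By Lemma~\ref{depth}, $\delta_\circ W$ is $\delta_{I_0}$ plus terms of smaller depth. The shortest $\sigma$ for $I_0$ moves $-x_j$ to the left of $x_i$ for all $i\le j$, each time with a factor $\Rc(x_i+x_j)$. The coefficient of $\delta_{I_0}$ in $\xi_{I_0}$ is therefore $1/b(\bx)$. So $b_{I_0}=b$, and \eqref{equiv} gives \eqref{stairM}.

The last assertion follows on applying $\theta$ and evaluating at $\Psi(\bz(\bx))$.
\end{proof}

\subsection{Proof of Theorems \ref{th:inhom} and \ref{th:rates}}\label{pf12}

Let $r\le m\le L/2$ and take the window $m-r+1,\dots,m+r$. Both $\phi_m$ and $\chi_m$ satisfy \eqref{hyp}. Denote the variables to the left and to the right of the window by $\by$ and $\by'$. Since $[1+2x]=[1+x]^2-[x]^2$,
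\[
\Delta^-(\by,-\bx)\,\Delta^+(\bx,\by')\prod_i[1+2x_i]=\Delta^-(\by)\,\Delta^+(\by')\prod_iG_{\by,\bx,\by'}(x_i).
\]
By Lemma~\ref{nested}, the function \eqref{F} thus takes the form
\begin{equation}\label{Fexp}
F(\bx)=C\,\Delta^-(\by)\,\Delta^+(\by')\prod_i\frac{f(x_i)}{[2x_i]}\prod_{i<j}\frac{[1+x_i+x_j]}{[x_i+x_j]},
\end{equation}
where
\begin{equation}\label{Cf}
\begin{array}{lll}
f=G_{\by,\bx,\by'},&C=\Xi_m[k\,G_{\bx,\by'}](\by,\bx)&\text{for }\phi=\phi_m,\\[1mm]
f=k\,G_{\by,\bx,\by'},\quad&C=\Xi_m[G_{\bx,\by'}](\by,\bx)\prod_{y\in\by}k(-y)\quad&\text{for }\phi=\chi_m.
\end{array}
\end{equation}
Neither $C$ nor the function $f$ is affected by sign changes of $\bx$. Hence
\begin{equation}\label{sumF}
\sum_\ep F(\ep\bx)=C\,\Delta^-(\by)\,\Delta^+(\by')\;\Xi_r[f](\bx).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:inhom}]
Put $a=L-n$ and $m=r+s$. If $a=1$ then $\cA_n=\{\Omega\}$ and there is nothing to prove. Otherwise the window is $s+1,\dots,a-1$. By Lemma~\ref{stair} and \eqref{sumF}, it suffices to show that
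\[
\phi_mW=\sum_{\alpha\in\cA_n}\delta_\alpha .
\]
Number the sites from $1$ to $L$ again, and put $\alpha'=e_{s+1}e_{s+3}\cdots e_{a-2}\,\alpha$. By the description of $W$, we have $\phi_m(W\alpha)=1$ exactly when $\alpha'$ has the letter $\sD$ at all the sites $a,\dots,L$. This says that $\alpha'$ has no arc inside $\{a,\dots,L\}$.

If $\alpha\in\cA_n$, the sites beyond $a$ stay attached to the boundary, so there is no such arc. Let $\alpha\notin\cA_n$. An arc of $\alpha$ inside $\{a+1,\dots,L\}$ survives in $\alpha'$. If there is none, then $a+1$ is matched with a site $j\le a$ of the same parity as $a$, and the sites $j+1,\dots,a$ are matched among themselves. The generators $e_j,e_{j+2},\dots,e_{a-2}$ connect the line ends at $j,\dots,a-1$ in pairs. The line from $a+1$ can then only end at $a$, so $\alpha'$ contains the arc $(a,a+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rates}]
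In the notation of Section 4.2,
\[
\frac{[1+x_i+x_j]}{[x_i+x_j]}=\frac{(1-w(x_j))-(1-w(x_i))}{u(x_j)-u(x_i)}.
\]
Vandermonde's formula and linearity in the rows give
\[
\Xi_p[f](\bx)=\frac{\det\bigl(\partial((1-w)^{j-1}f)(x_i)\bigr)_{1\le i,j\le p}}{\prod_{i<j}\bigl(u(x_j)-u(x_i)\bigr)}.
\]
So $\Xi_p[f]$ is analytic at $\bx=0$, jointly with any parameters on which $f$ depends analytically, and
\begin{equation}\label{XiLambda}
\Xi_p[f](0)=\Lambda_p[f].
\end{equation}

In Theorem~\ref{th:inhom}, set the last variable equal to $\zeta$ and let the others tend to zero. A variable equal to zero contributes a factor $v$ to $G$, and $\zeta$ contributes $(1-c'+c'v)/c'$. Also $k=(1-c+cv)/c$. Finally $\Delta^+(\by')/\psi_\Omega=(c')^{L-1-n}=(c')^{r+m}$, which cancels the powers of $c'$ coming from the two determinants. Proposition~\ref{stat} completes the proof.
\end{proof}

\subsection{The alternating word}\label{alt}
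To reach individual weights we have to isolate the leading term $\delta_{I_0}$ of $\delta_\circ W$. The next lemma does this by inserting one factor into \eqref{stairM}. It is a version, for a general base function, of the relation between partial sums and components observed in \cite{GP} and studied in \cite{GPZJ}.

\begin{lemma}\label{zigzag}
In $M$ one has
\[
\delta_{I_0}=\lim_{\bx\to0}\ \sum_\ep b(\ep\bx)\,\xi_{I_\ep}(\bz(\bx))\prod_{i=1}^r\frac{[1-\ep_ix_i]}{[1+\ep_ix_i]} .
\]
\end{lemma}

\begin{proof}
Let $h_j=e_j-[1-z_j]/[1+z_j]$, which is a scalar multiple of $\Rc_j(-1-z_j)$. Define an operator $B(\bz)$ on $V_{r,r}$ in three stages:
\begin{itemize}
\item prepend a letter $\sD$;
\item apply $h_{2r}\cdots h_2h_1$ in $V_{r,r+1}$;
\item discard the words ending in $\sU$, and delete the final $\sD$ of the others.
\end{itemize}
By \eqref{rule}, the first and last stages commute with the generators acting on the other $2r$ sites. The Yang-Baxter equation then gives $\Rc_\sigma(\bz)B(\bz)=B(\sigma\bz)\Rc_\sigma(\bz)$.

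We compute $\delta_\circ B(\bz)$. The factors $h_j$ with $j>r$ act as scalars on $\delta_{\sU^r\sD^{r+1}}$. By Lemma~\ref{depth}, the only word beginning with $\sD$ which $h_r\cdots h_1$ can carry to $\sU^r\sD^{r+1}$ is $\sD\sU^r\sD^r$, and its coefficient is one. So $\delta_\circ$ is an eigenvector of $B(\bz)$, and it follows that
\[
\xi_I(\bz)\,B(\bz)=(-1)^r\,\xi_I(\bz)\prod_{j\notin I}\frac{[1-z_j]}{[1+z_j]}.
\]
As $B$ is analytic at $0$, by \eqref{stairM} it remains to prove that $\delta_\circ WB(0)=(-1)^r\delta_{I_0}$.

Let $\cap_j$ denote $e_j$ followed by deletion of the arc $(j,j+1)$, and put
\[
\Gamma=\cap_1(e_2-1)(e_1-1)=\cap_1-\cap_2 .
\]
The covector $\delta_\circ W$ caps the sites in consecutive pairs. Moving each cap past the generators with which it commutes, we see that the value of $\delta_\circ WB(0)$ on a word $\omega$ is the coefficient of $\sD$ in $\Gamma^r(\sD\omega)$.

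Since $\Gamma e_1=\Gamma e_2=0$, the map $\Gamma$ annihilates any word with $\sU\sD$ among its first three letters. There are four other possible beginnings, and \eqref{rule} gives the following.
\begin{itemize}
\item A word $\sD\sD\sD\eta$ is annihilated.
\item A word $\sD\sD\sU\eta$ is sent to $-\sD\eta$.
\item A word $\sU\sU\sU\eta$ is sent to a combination of words beginning with $\sU$.
\item A word $\sD\sU\sU\eta$ is sent by $\cap_1$ to $\sU\eta$. It is sent by $\cap_2$ to zero or to a word beginning with $\sD\sU$, because an initial $\sD$ of $\eta$ is matched with site $3$ and changes to $\sU$.
\end{itemize}
So $\Gamma$ preserves the span of the words beginning with $\sU$ or $\sD\sU$, and these never produce the word $\sD$. The only surviving word is $\omega=(\sD\sU)^r$, with coefficient $(-1)^r$.
\end{proof}

Next we identify the image of $\delta_{I_0}$ under $\theta$. Use the window of Section~\ref{pf12}, and put $s=m-r$.

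\begin{lemma}\label{pad}
If $\phi=\chi_m$ and $s\ge1$, then $\theta(\delta_{I_0})$ is the indicator of the state $\sU^s(\sD\sU)^r\sD^{L-m-r}$. If $\phi=\phi_m$ and $s\ge2$, the same holds with the first letter left free.
\end{lemma}

\begin{proof}
Call a word of $V_{r,r}$ admissible if it has at most one unmatched $\sD$. For such a word $\omega$, let $\tilde\delta_\omega$ be the indicator of $\sU^s\omega\sD^{L-m-r}$, with the first letter free in the second case. We prove $\theta(\delta_\omega)=\tilde\delta_\omega$ by induction on the depth. For $\omega=\sU^r\sD^r$ this is the definition of $\theta$.

Otherwise $\omega$ has $\sD\sU$ at some sites $i,i+1$ of the window. Put $\omega'=e_i\omega$. In $M$ we have $\delta_{\omega'}e_i=\delta_\omega+\sum_\eta\delta_\eta$, where each $\eta$ equals $\omega'$ or arises from it by moving a $\sU$ to the left. These $\eta$ are admissible and have smaller depth than $\omega$. So it suffices to show that the same relation holds for $\tilde\delta$.

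An additional preimage would have either $\sU\sU$ at $i,i+1$ with $i+1$ not matched in the window, or $\sD\sD$ with $i$ not matched in the window. In the first case $e_i$ creates a $\sU$ to the right of the window, which is not allowed. In the second case, the letters of the window before $i$ are those of $\omega$, and none of them is an unmatched $\sU$ within this segment. The letter $\sD$ of $\omega$ at $i$ is then unmatched, so by admissibility there is no earlier unmatched $\sD$. Hence $i$ is matched with the letter $\sU$ just before the window. The generator $e_i$ changes this letter to $\sD$, which is again not allowed.
\end{proof}

\subsection{Proof of Theorem~\ref{th:mixed}}\label{pf3}
Now $c=c'=1$. Thus $k=v$, $\zeta=0$ and $p_L(\alpha)=\psi_\alpha(0)$. In the coordinate $t=[x]/[1-x]$ we have
\[
w=\frac1{1+t+t^2}=\frac{1-u}{1+t},\qquad v=(1+t)(1-u),\qquad u=t^2w .
\]
The reflection $x\mapsto-x$ becomes $1+t\mapsto(1+t)^{-1}$.

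\begin{lemma}\label{eval}
$\Lambda_p[v^l]=R(p+1,\,l+p+1)$.
\end{lemma}

\begin{proof}
The following changes are unitriangular operations on the rows or columns, and do not affect $\Lambda_p[f]$:
\begin{itemize}
\item multiplying $f$ by an even function equal to $1$ at $x=0$;
\item expanding in $\tilde u=u/(1-u)=t^2/(1+t)$ instead of $u$;
\item replacing $(1-w)^j$ by $(1-w)^jw^{p-1-j}=w^{p-1}t^j(1+t)^j$.
\end{itemize}
We may therefore take $(1-u)\,\partial\bigl(t^j(1+t)^{l-p+1+j}\bigr)$ as the $j$-th column. The usual expansion of the Chebyshev polynomials reads
\[
(1-u)\,\partial(1+t)^N=\frac{(1+t)^N-(1+t)^{-N}}{(1+t)-(1+t)^{-1}}=\sum_{i\ge0}\binom{N+i}{2i+1}\tilde u^{\,i}.
\]
Multiplication of $(1+t)^N$ by $t^j$ takes the $j$-th forward difference in $N$. Hence
\[
\Lambda_p[v^l]=\det_{0\le i,j<p}\binom{l-p+1+i+j}{2i+1-j}.
\]
This is the determinant \eqref{MRR} with $n=p+1$ and $\mu=l-p-1$, expanded along its first row $(1,0,\dots,0)$.
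\end{proof}

\noindent\emph{Part} (a). For $n<L$, combine Theorem~\ref{th:rates} with Lemma~\ref{eval}. For $n=L$ both sides equal $1$.

\smallskip\noindent\emph{Part} (b). Apply $\theta$ to Lemma~\ref{zigzag} and evaluate at $\Psi$. By \eqref{Fexp}, the result is the limit of \eqref{sumF} with $f$ multiplied by $[1-x]/[1+x]=(1-u)/v$. The even factor $1-u$ does not change $\Lambda_r$. Setting all variables to zero in \eqref{Cf}, we obtain
\begin{equation}\label{both}
\theta(\delta_{I_0})\bigl(\Psi(0)\bigr)=
\begin{cases}
\Lambda_r[v^{L-r}]\,\Lambda_m[v^{L-m}]=R(r+1,L+1)\,R(m+1,L+1),&\phi=\chi_m,\\
\Lambda_r[v^{L-r-1}]\,\Lambda_m[v^{L-m+1}]=R(r+1,L)\,R(m+1,L+2),&\phi=\phi_m.
\end{cases}
\end{equation}
For $n\ge1$, part (b) is the first line with $r=n-1$, by Lemma~\ref{pad}. For $m\geq1$ the case $n=0$ is the same statement as the case $n=1$, and the case $m=0$ is trivial.

\smallskip\noindent\emph{Part} (c). The case $n=0$ is trivial. Let $n\ge1$ and $L\ge2n+2$. The second line of \eqref{both}, with $r=n-1$ and $m=n+1$, is the sum of the required weight and the weight of $\sU(\sU\sD)^n\sD^{L-2n-1}$. The latter is given by (b). So the required weight is the left-hand side of
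\begin{equation}\label{hex}
R(n,L)R(n+2,L+2)-R(n,L+1)R(n+2,L+1)=R(n+1,L)R(n+1,L+2).
\end{equation}
This is Pascal's hexagon relation \cite{Py}, which we verify in Appendix A.

It remains to treat $L=L_0:=2n+1$. By Proposition~\ref{exist}, for $\alpha\in\cB_{L_0}$ and all $L\ge L_0$,
\[
p_L(\alpha\sD^{L-L_0})=H_\alpha\Bigl(\Delta^+(x_1,\dots,x_{L_0})\prod_{i\le L_0}[1+x_i]^{2(L-L_0)}\Bigr)\Big|_{\bx=0}.
\]
The right-hand side is a fixed linear combination of finitely many Taylor coefficients, so it is a polynomial in $L$. Formula (c) therefore extends to $L=L_0$.

\smallskip\noindent\emph{Integrality.} In the coordinates $t_i=t(x_i)$, the operators \eqref{Ei} are
\[
E_i=1+\frac{1+t_i+t_it_{i+1}}{t_i-t_{i+1}}(\pi_i-1),\qquad E_0=1-\frac{1}{(1+t_1)(t_1-\bar t_1)}(\pi_0-1),
\]
where $\bar t_1=\pi_0t_1=-t_1/(1+t_1)$. They preserve $\mathbb Z[[t_1,\dots,t_L]]$, and this ring contains $\Delta^+$. By Proposition~\ref{exist}, every $\psi_\alpha(0)$ is an integer. \qed

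\subsection{Proof of Theorem~\ref{th:open}}\label{pf4}
At loop weight one, a boundary generator can be represented by a bulk generator or by the identity. Relations of this kind between boundary conditions were used in \cite{GNPR}. We need them as maps on states.

Let $s_1<\dots<s_l$ be the sites of $\alpha\in\cO_L$ which are attached to the right boundary. Add a site $L+1$ to the end of this list. Join the members of the list in consecutive pairs, starting from the right, and attach the first member to the left boundary if it is left over. This defines $\Theta\alpha\in\cB_{L+1}$. The same construction without the extra site defines $\Theta'\alpha\in\cB_L$.

Both maps commute with $e_0,\dots,e_{L-1}$. Indeed, such a generator affects the list in one of the following ways.
\begin{itemize}
\item It does not involve the list, or it replaces one member by another site with the same rank in the list. The pairing is unchanged.
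\item It removes two consecutive members. In the image, either these were paired, or their partners become connected. In both cases we get the pairing of the shorter list.
\item It removes $s_1$, whose line is joined to the left boundary. In the image, the partner of $s_1$, if there is one, becomes the left-over member.
\end{itemize}

Next, $\Theta e_L=e_L\Theta$ and $\Theta'e_L=\Theta'$. This is clear if site $L$ is attached to the right boundary. If $L$ is joined to $j$, then $e_L$ appends $j$ and $L$ to $s_1,\dots,s_l$. The map $\Theta'$ joins these two sites again, while $\Theta$ joins $L$ to $L+1$ and $j$ to the former partner of $L+1$. If $L$ is attached to the left boundary, then $l=0$ and both identities are immediate.

It follows that $\Theta$ maps $\Po_L$ to $\Pm_{L+1}$ and that, for $c=c'=1$, the map $\Theta'$ sends $\Po_L$ to $\Pm_L$. For $\alpha\in\cB_L$ the only preimage of $\alpha\sD$ under $\Theta$ is $\alpha$. With Theorem~\ref{th:mixed}, this proves all but the last formula.

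For the last formula let $L=2\ell$ and $\gamma=\sD(\sU\sD)^{\ell-1}$. The preimages of $\gamma\sD$ under $\Theta'$ are $\gamma\sD$ and $\gamma\sU=(\sD\sU)^\ell$. Hence
\[
\Po_L(\gamma\sU)=\Pm_L(\gamma\sD)-\Pm_{L+1}(\gamma\sD\sD).
\]
Divide by $\Po_L(\Omega)=\Pm_{L+1}(\Omega)$. By Theorem~\ref{th:mixed}(a) with $n=0$,
\[
\Pm_L(\Omega)/\Pm_{L+1}(\Omega)=R(\ell+1,L+3)/R(\ell,L+1).
\]
The two remaining weights are given by Theorem~\ref{th:mixed}(c). \qed

\appendix

\section{Properties of $R(n,p)$}

\subsection{Comparison with the original definition}
After the substitution $p=\mu+2n$, the definition of $R(n,p)$ in \cite{MNGB} reads
\[
\prod_{j=1}^{n-1}\frac1{2^{\lfloor j/2\rfloor}(2j-1)!!}\ \prod_l(\mu+l)^{a_n(l)}\,(2\mu+2l+1)^{b_n(l)}.
\]
Here $a_n(l)$ counts the integers $j\ge1$ with $3j\le\min(l+1,\,3n+1-2l)$, and $b_n(l)$ counts those with $3j\le\min(2l+2-3n,\,3n-1-l)$. The expression equals $1$ for $n=0,1$. Passing from $n\geq1$ to $n+1$ at fixed $\mu$ multiplies it by
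\[
\frac{\prod_{n<l\le(3n+1)/2}(\mu+l)\ \prod_{2n<l<3n}(2\mu+2l+1)}{2^{\lfloor n/2\rfloor}(2n-1)!!\ \prod_{3n/2<l<2n}(2\mu+2l+1)}.
\]
This is $\rho_n(\mu)$, as one sees by separating the even and odd factors of $(2\mu+2n+2)_n$ and using $(n)_n=2^{n-1}(2n-1)!!$. So the two definitions agree.

\subsection{The hexagon relation}
For integers $\mu\ge0$, and with $\rho_0=1$, formula \eqref{Rdef} can be written as
\begin{equation}\label{rhofact}
\rho_j(\mu)=\frac{j!\,(2\mu+3j+1)!\,(2\mu+6j-1)!!}{(2j)!\,(2\mu+2j)!!\,(2\mu+4j-1)!!\,(2\mu+4j+1)!!}.
\end{equation}
Consequently
\begin{equation}\label{sigma}
\sigma_n(\mu):=\frac{R(n,\mu+2n+1)}{R(n,\mu+2n)}=\prod_{j=0}^{n-1}\frac{(2\mu+3j+2)(2\mu+3j+3)(2\mu+6j+1)}{(2\mu+2j+2)(2\mu+4j+1)(2\mu+4j+3)}.
\end{equation}
Both sides of \eqref{hex} are polynomials in $L$, so we may take $\mu=L-2n$ large. Dividing the second and third products in \eqref{hex} by the first gives
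\[
\frac{\sigma_n(\mu)}{\sigma_{n+2}(\mu-3)}=\frac{(\mu-1)(2\mu+4n+1)}{(\mu+n)(2\mu+6n+1)},\qquad
\frac{\rho_n(\mu)}{\rho_{n+1}(\mu-2)}=\frac{(2n+1)(2\mu+3n+1)}{(\mu+n)(2\mu+6n+1)}.
\]
These add up to one, which proves \eqref{hex}.

\subsection{Proof of Corollary~\ref{asym}}
Let $n\ge1$ and $N=\lceil(L-n)/2\rceil$. For either parity of $L-n$, Theorem~\ref{th:mixed}(a) gives
\[
\frac{\Pm_L(\cA_n)}{\Pm_L(\cA_{n-1})}=\frac{R(N,2N+n+1)}{R(N+1,2N+n+1)}=\frac{\sigma_N(n)\,\sigma_N(n-1)}{\rho_N(n-1)}.
\]
The $j$-th factor of \eqref{sigma} is $\frac{27}{16}\bigl(1-\frac{2\mu+1}{6j}+O(j^{-2})\bigr)$. So $\sigma_N(\mu)$ is asymptotic to a positive multiple of $(27/16)^NN^{-(2\mu+1)/6}$. By \eqref{rhofact} and Stirling's formula, $\rho_N(\mu)$ is asymptotic to a positive multiple of $(27/16)^{2N}$. The displayed ratio is thus asymptotic to a positive multiple of $L^{-2n/3}$. Multiplying these ratios proves the first statement, and the second follows from Theorem~\ref{th:open}. \qed

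\section{The case $L=4$}

For $c'=1$ the stationary state of the mixed model is proportional to
\[
\begin{array}{c|cccccc}
\alpha&\sD\sD\sD\sD&\sU\sD\sD\sD&\sD\sU\sD\sD&\sU\sU\sD\sD&\sD\sD\sU\sD&\sU\sD\sU\sD\\\hline
\text{weight}&c^2&3c&6c+2c^2&3&6c+3c^2&6+3c
\end{array}
\]
The sets $\cA_2$, $\cA_1$ and $\cA_0$ consist of the first two, three and six states. Their weights are $c(3+c)$, $\,3c(3+c)$ and $3(3+6c+2c^2)$.

On the other side, $\Lambda_1[v^3]=3$ and $\Lambda_1[v^3(1-c+cv)]=3+c$, while
\[
\Lambda_2[v^2(1-c+cv)]=\det\begin{pmatrix}2+c&1\\-1-c&1+2c\end{pmatrix}=3+6c+2c^2,
\]
in agreement with Theorem~\ref{th:rates}. At $c=1$ the three sums are $4=R(1,5)R(2,6)$, $12=R(2,5)R(2,6)$ and $33=R(2,5)R(3,6)$.

\end{document}
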